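\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ex}{\operatorname{ex}}

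\begin{document}

\title{Spectral dimension and box dimension\\ of a compact metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buyalo's spectral dimension is computed for every compact metric space $X$ in terms of packing numbers of neighborhoods of the diagonal in $X^2$. It is shown to equal the upper box dimension for doubling spaces, and in general to take every value between the upper box dimension and its double. The optimal relation between the dimension of a spectral geometry and the distortion of its Connes metric is expressed through extremal numbers of graphs without short cycles. A question on weak convergence of deformations is answered.
\end{abstract}

\section{Introduction}

A spectral geometry on a compact metric space $X$ is a spectral triple in the sense of \cite{Co} assembled from countably many pairs of points of $X$, see \cite{Bu1}, \cite{Bu2}. Buyalo defined the spectral dimension $\dim_SX$ by minimizing the dimension over geometries of high density, and proved that
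$$\dim_SX\ge\be,$$
where $\be$ is the upper box dimension of $X$ \cite[Theorem~4.15]{Bu2}. His estimate from above, $\dim_SX\le q$, applies to $q$-quasi-homogeneous spaces \cite[Theorem~4.9]{Bu2}. For arbitrary $X$, the best estimate from above known to us is due to Christensen and Ivan \cite[Theorem~3.2]{CI}, who constructed geometries of dimension at most $2\be$ whose Connes metric has distortion arbitrarily close to 1. In the related constructions of \cite{PB} and \cite{Pa}, the metric is recovered from a family of triples indexed by choice functions; see \cite{JKS} for a survey.

After the preliminary sect.~\ref{sect:geometries}, we replace Buyalo's inequality in sect.~\ref{sect:formula} by the identity
$$\dim_SX=\lim_{\la\to\infty}\ \limsup_{t\to0}\frac{\log N_t(U_{\la t})}{\log1/t},$$
valid for all $X$ (Theorem~\ref{thm:formula}). Here $U_r\sub X^2$ is the set of pairs at distance at most $r$, and $N_t$ is the maximal number of $t$-separated points. It follows that $\dim_SX=\be$ for every doubling space, and that $\be\le\dim_SX\le2\be$ in general. All values in this interval occur.

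In sect.~\ref{sect:distortion}, high density is replaced by the weaker requirement that the Connes metric have distortion at most $K$. For $2k-1<K\le2k+1$, $k\in\N$, we construct a geometry $M$ with
$$\dim M\le\be+(\ga_k-1)(\dim_SX-\be)\le\ga_k\be,$$
where $\ga_k\le1+1/k$ is the growth exponent of the maximal number of edges in a graph with no cycles of length at most $2k$ (Theorem~\ref{thm:above}). This is optimal for every $K>1$ and every possible pair $\be<\dim_SX$ (Theorem~\ref{thm:below}). Thus the bound $2\be$ of Christensen and Ivan is the best one for $K\le3$, it drops to $3\be/2$ as soon as $K>3$, and the best bound tends to $\be$ as $K\to\infty$. The finite combinatorics behind these two theorems comes from the theory of graph spanners \cite{PS}, \cite{ADDJS}.

The short sect.~\ref{sect:weak} answers the question posed in \cite[sect.~3.3]{Bu2}.

\section{Spectral geometries and the box dimension}
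\label{sect:geometries}

\subsection{Packing numbers}

Throughout, $X$ is an infinite compact metric space with distance $|xx'|$ and closed balls $D_r(x)$. The square $X^2$ carries the maximum metric, and $\De$ is its diagonal. For $z=(x,x')$ we write $|z|=|xx'|$, so that $\bigl||z|-|w|\bigr|\le2|zw|$. We put $U_r=\{z\in X^2:|z|\le r\}$.

A set is {\em $t$-separated} if its distinct points are at distance $>t$. By $N_t(A)$ we denote the largest cardinality of a $t$-separated subset of $A$. For a nonnegative function $F$ of $t>0$, let
$$\ord F=\limsup_{t\to0}\frac{\log^+F(t)}{\log1/t}.$$
The functions $F(t)$ and $CF(ct)$ have the same order for any $C,c>0$. Also, $\ord(F+G)=\max\{\ord F,\ord G\}$ and $\ord(FG)\le\ord F+\ord G$. The upper box dimension of $X$ is
$$\be=\be(X)=\ord N_t(X).$$

We put $\de_j=2^{-j}\diam X$ and fix sets $A_0\sub A_1\sub\dots$, where $A_j$ is an inclusion-maximal $\de_j$-separated subset of $X$. Then $A_j$ is a $\de_j$-net in $X$, and $A_j^2$ is $\de_j$-separated in $X^2$.

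\subsection{Connes metric, dimension and density}

By \cite[Theorem~2.6]{Bu2}, spectral geometries are exactly the following triples $M=M(B,m)$. The {\em support} $B\sub X^2\sm\De$ is a symmetric set such that $B_t=\{b\in B:|b|\ge t\}$ is finite for all $t>0$, and the {\em multiplicity} $m:B\to\N$ is a symmetric function. Functions on $X$ and the Dirac operator act on $\cH=\bigoplus_{b\in B}\C^{m(b)}$ by
$$(\pi(a)\xi)(y,y')=a(y)\xi(y,y'),\qquad(\cD\xi)(y,y')=\xi(y',y)/|yy'|.$$
We write $M(B)$ when $m\equiv1$.

A continuous function $a$ is called {\em admissible} if $\|[\cD,\pi(a)]\|\le1$, that is, if $|a(y)-a(y')|\le|yy'|$ for all $(y,y')\in B$. The {\em Connes metric} is
$$|xx'|_M=\sup\{|a(x)-a(x')|:a\text{ is admissible}\}.$$
Our results remain true if only Lipschitz functions are allowed here. Distance functions are admissible, so $|xx'|_M\ge|xx'|$. The supremum of $|xx'|_M/|xx'|$ over $x\neq x'$ is called the {\em distortion} of $M$.

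The {\em dimension} of $M$ is
$$\dim M=\ord\sum_{b\in B_t}m(b).$$
This is the abscissa of convergence of $\operatorname{Tr}|\cD|^{-p}$, and by \cite[Proposition~4.2]{Bu2} it agrees with the definition via the Dixmier trace. Thus $\dim M\ge\ord\#B_t$, with equality for $m\equiv1$.

Let $Y_t$ be the projection of $B_t$ to $X$. Following \cite{Bu2}, we use the {\em relative bounding radius}, the {\em density} and the {\em local density}
$$\nu(M)=\limsup_{t\to0}\max_{x\in X}\frac{\dist(x,Y_t)}{t},\qquad
\dens M=\inf_{z\notin\De}\sup_{b\in B}\frac{|z|}{|zb|},$$
$$\dens_{\loc}M=\lim_{r\to0}\ \inf_{z\in U_r\sm\De}\ \sup_{b\in B}\frac{|z|}{|zb|}.$$
A geometry of density $D>2$ has distortion at most $(D+2)/(D-2)$ \cite[Proposition~2.2]{Bu2}. The {\em spectral dimension} of $X$ is
$$\dim_SX=\lim_{D\to\infty}\inf\{\dim M:\dens_{\loc}M\ge D\}.$$

\begin{lem}\label{lem:sum}
Let $B(j)\sub X^2\sm\De$, $j\ge0$, be finite symmetric sets such that $|b|\le C(j+1)\de_j$ for $b\in B(j)$. Then $B=\cup_jB(j)$ is the support of a spectral geometry, and
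$$\dim M(B)\le p:=\limsup_{j\to\infty}\frac{\log^+\#B(j)}{\log1/\de_j}.$$
\end{lem}

\begin{proof}
Each $B_t$ is finite because $(j+1)\de_j\to0$. If $p<p'<p''$, then
$$\sum_{b\in B}|b|^{p''}\le C'\sum_j(j+1)^{p''}\de_j^{p''-p'}<\infty,$$
and so $\#B_t=O(t^{-p''})$.
\end{proof}

\subsection{The critical density}

The inequality $\dim M\ge\be$ is obtained in \cite[Remark~4.16]{Bu2} for local density at least 4. We first find the exact threshold.

\begin{pro}\label{pro:box}
If $\nu(M)<\infty$ or $\dens_{\loc}M>2$, then $\dim M\ge\be$.
\end{pro}

\begin{proof}
If $\nu(M)<C$, then $Y_t$ is a $Ct$-net for small $t$. Hence $N_{2Ct}(X)\le\#Y_t\le\#B_t$, and $\be\le\ord\#B_t$.

Now let $\dens_{\loc}M>D>2$. There is $r>0$ such that every $z\in U_r\sm\De$ has a point $b\in B$ with $|zb|\le|z|/D$. Add to $B$ all pairs of distinct points of a finite $r/D$-net. This does not change $\ord\#B_t$, and now such a point $b$ exists for every $z\notin\De$. It remains to bound $\nu$ for the enlarged set, which is done as in \cite[Lemma~3.4]{Bu2}. Take $t$ with $Y_t\neq\emptyset$, a point $x\notin Y_t$, and a point $x'\in Y_t$ nearest to $x$. Choose $(y,y')\in B$ with $|xy|,|x'y'|\le|xx'|/D$. Then $y\notin Y_t$, so $t>|yy'|\ge(1-2/D)|xx'|$. Thus $\nu\le D/(D-2)$.
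\end{proof}

\begin{rem}
Density 2 is not enough. Enumerate the rational points $y_n$ of $X=[0,1]$, choose $y_n'\in X$ with $0<|y_ny_n'|\le2^{-n}$, and let $B$ consist of the pairs $(y_n,y_n')$, $(y_n',y_n)$. If $c$ is the midpoint of a pair $z$, then $(c,c)$ lies in the closure of $B$. Hence $\dens M(B)\ge2$, while $\dim M(B)=0$.
\end{rem}

\section{Computation of the spectral dimension}
\label{sect:formula}

\subsection{The main formula}

For $\la>0$ we put
$$p_\la(X)=\ord N_t(U_{\la t}).$$
This quantity is nondecreasing in $\la$.

\begin{thm}\label{thm:formula}
For every compact metric space $X$,
$$\dim_SX=\lim_{\la\to\infty}p_\la(X).$$
More precisely:
\begin{itemize}
\item[(1)] if $\la>1$ and $\dens_{\loc}M>2\la$, then $\dim M\ge p_\la(X)$;
\item[(2)] there is a spectral geometry $M$ of infinite local density such that $\dim M=\lim_{\la\to\infty}p_\la(X)$.
\end{itemize}
\end{thm}

\begin{proof}
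(1) Choose $r>0$ such that every $z\in U_r\sm\De$ has a point $b_z\in B$ with $|zb_z|\le|z|/(2\la)$. Let $\la t\le r$, and let $S\sub U_{\la t}$ be $t$-separated. We put $S'=S\cap U_{t/4}$.

For distinct $z=(x,x')$, $w=(u,u')$ in $S'$ we have $t<|zw|\le|xu|+t/2$. So the first coordinates of the points of $S'$ are distinct and $t/2$-separated, and $\#S'\le N_{t/2}(X)$.

For $z\in S\sm S'$ we have $|zb_z|\le t/2$, so the map $z\mapsto b_z$ is injective on $S\sm S'$. Moreover, $|b_z|\ge(1-1/\la)|z|\ge ct$, where $c=(1-1/\la)/4$. Therefore
$$N_t(U_{\la t})\le N_{t/2}(X)+\#B_{ct}.$$
The first term on the right has order at most $\dim M$ by Proposition~\ref{pro:box}, and the second by the definition of $\dim M$.

(2) We use the net construction of \cite[Proposition~2.9]{Bu2}, with a rate adapted to $X$. Let $p=\lim_\la p_\la(X)$. If $p<\infty$, choose integers $1\le J_1<J_2<\dots$ such that
$$N_{\de_j}(U_{n\de_j})\le\de_j^{-p-1/n}\quad\text{for all }j\ge J_n,$$
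and put $\la_j=n$ for $J_n\le j<J_{n+1}$ and $\la_j=0$ for $j<J_1$. If $p=\infty$, put $\la_j=j$. In both cases $\la_j$ is nondecreasing, $\la_j\to\infty$ and $\la_j\le j$. Let
$$B(j)=(A_j^2\cap U_{\la_j\de_j})\sm\De,\qquad B=\cup_jB(j),\qquad M=M(B).$$
Since $B(j)$ is $\de_j$-separated, Lemma~\ref{lem:sum} gives $\dim M\le p$.

Given $z\notin\De$ with small $|z|$, let $j$ be the largest index with $|z|\le\la_j\de_j/2$. Then $j\to\infty$ as $|z|\to0$, and
$$|z|>\la_{j+1}\de_{j+1}/2\ge\la_j\de_j/4.$$
Take $b\in A_j^2$ with $|zb|\le\de_j$. Once $\la_j\ge8$, we have
$$0<|z|-2\de_j\le|b|\le|z|+2\de_j\le\la_j\de_j,$$
so $b\in B(j)$. Since $|z|/|zb|\ge\la_j/4$, the local density of $M$ is infinite. By (1), $\dim M=p$.

Finally, (1) gives $\dim_SX\ge p$, and (2) gives $\dim_SX\le p$.
\end{proof}

Adding finitely many pairs as in the proof of Proposition~\ref{pro:box}, one can make the density of the geometry in (2) as large as desired. Its distortion is then arbitrarily close to 1, and its dimension is unchanged.

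\subsection{Comparison with the upper box dimension}

The {\em branching exponent} of $X$ is defined by
$$\si=\si(X)=\lim_{\la\to\infty}\ord\,\sup_{x\in X}N_t(D_{\la t}(x)).$$
Clearly, $0\le\si\le\be$.

\begin{cor}\label{cor:bounds}
For every compact metric space $X$,
$$\max\{\be,2\si\}\le\dim_SX\le\be+\si\le2\be.$$
\end{cor}

\begin{proof}
The bound $\be\le\dim_SX$ is contained in Proposition~\ref{pro:box}. If $S\sub D_{\la t}(x)$ is $t$-separated, then so is $S^2\sub U_{2\la t}$. Hence $2\si\le\dim_SX$ by Theorem~\ref{thm:formula}.

Let $A$ be a maximal $t/2$-separated subset of $X$. Moving each point by at most $t/2$, we map any $t$-separated subset of $U_{\la t}$ injectively into $A^2\cap U_{(\la+1)t}$. Therefore
$$N_t(U_{\la t})\le N_{t/2}(X)\cdot\sup_xN_{t/2}(D_{(\la+1)t}(x)),$$
and $p_\la(X)\le\be+\si$ for all $\la$.
\end{proof}

No other relation holds between these three numbers, see Remark~\ref{rem:range}. In a doubling space, $N_t(D_{\la t}(x))$ is bounded in terms of $\la$, so $\si=0$.

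\begin{cor}\label{cor:doubling}
If $X$ is doubling, in particular if it is a compact subset of a Euclidean space, then $\dim_SX=\be$. \qed
\end{cor}

This is a counterpart of the fact that finite Euclidean and doubling metrics have well-separated pair decompositions of linear size \cite{CK}, \cite{HM}. It contains \cite[Theorem~4.9]{Bu2}, since a $q$-quasi-homogeneous space is doubling and has $\be\le q$. For $X=\{0\}\cup\{1/n:n\in\N\}$, the estimates of \cite{Bu2} give $1/2\le\dim_SX\le1$, and the actual value is $1/2$.

Doubling can be weakened considerably. Since $\la t\le t^\theta$ for $\theta\in(0,1)$ and small $t$, we have $\si\le(1-\theta)\dim_A^\theta X$, where $\dim_A^\theta$ is the Assouad spectrum \cite{FY}. So $\dim_SX=\be$ whenever that spectrum is bounded.

\begin{rem}
The opposite extreme occurs already for $X=\{0\}\cup\{n^{-1/q}e_n:n\in\N\}$, where $q>0$ and $\{e_n\}$ is an orthonormal sequence in a Hilbert space. Indeed, $N_t(X)\le1+(2/t)^q$. The points of norm between $t$ and $2t$ are $t$-separated, and there are at least $(1-2^{-q})t^{-q}-1$ of them for small $t$. Thus $\be=\si=q$ and $\dim_SX=2q$.
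\end{rem}

\section{Dimension and distortion}
\label{sect:distortion}

\subsection{Graphs without short cycles}

For $k\in\N$, let $\ex_k(n)$ be the largest number of edges in a simple graph on $n$ vertices with no cycle of length at most $2k$. We put
$$\ga_k=\limsup_{n\to\infty}\frac{\log\ex_k(n)}{\log n}.$$
The following facts are classical, see the survey \cite{FS}.
\begin{itemize}
\item The Moore bound $\ex_k(n)\le2n^{1+1/k}$ holds, so $\ga_k\le1+1/k$.
\item Equality $\ga_k=1+1/k$ holds for $k=1,2,3,5$. The examples are complete graphs, incidence graphs of projective planes, and the graphs of \cite{Be}.
\item For $k\ge2$ one has $\ga_k\ge1+2/(3k-2)$ \cite{LUW}. In particular, $\ga_k>1$ for all $k$.
\end{itemize}
The girth conjecture of Erd\H os \cite{Er} predicts that $\ga_k=1+1/k$ for all $k$. We do not assume it.

We need a local form of the bound on the number $e(\Ga)$ of edges of a graph $\Ga$. It is proved by the ball-growing argument of Awerbuch \cite{Aw}.

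\begin{lem}\label{lem:local}
Let $\eta\ge0$ and $C$ be such that $\ex_k(n)\le Cn^{1+\eta}$ for all $n$, and let $L\in\N$. Suppose that a finite graph $\Ga$ has no cycle of length at most $2k$. Then
$$e(\Ga)\le C\sum_v\mu(v)^{\eta+1/L},$$
where $\mu(v)$ is the number of vertices at graph distance at most $2L$ from the vertex $v$.
\end{lem}

\begin{proof}
We use induction on the number of vertices. Fix a vertex, let $S_i$ be the ball of radius $i$ around it, and put $n=\#S_L$. Since $\#S_0=1$, there is $i<L$ with $\#S_{i+1}\le n^{1/L}\#S_i$. Every edge meeting $S_i$ has both ends in $S_{i+1}$. So the number of such edges is at most
$$C(\#S_{i+1})^{1+\eta}\le Cn^{\eta+1/L}\#S_i\le C\sum_{v\in S_i}\mu(v)^{\eta+1/L},$$
because $\mu(v)\ge n$ on $S_i$. Deleting $S_i$ does not increase $\mu$, and the induction hypothesis accounts for the remaining edges.
\end{proof}

\subsection{Estimate from above}

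\begin{thm}\label{thm:above}
Let $X$ be a compact metric space with $\be<\infty$, let $k\in\N$ and $K>2k-1$. Then $X$ carries a spectral geometry $M$ of distortion at most $K$ such that $\nu(M)<\infty$ and
$$\be\le\dim M\le\be+(\ga_k-1)(\dim_SX-\be)\le\ga_k\be.$$
\end{thm}

We build $M$ by applying the greedy spanner algorithm of \cite{ADDJS} on every scale and connecting the scales by chains of net points, as in \cite{CI}. Fix $\la\ge8$ and positive integers $k_0\le k_1\le\dots$ with $k_{j+1}\le k_j+1$.

For each $j\ge0$, we define a graph $\Ga_j$ on the vertex set $A_j$. Go through the unordered pairs $y,y'\in A_j$ with $0<|yy'|\le\la\de_j$ in nondecreasing order of $|yy'|$. Make the pair an edge unless the edges already chosen contain a path from $y$ to $y'$ with at most $2k_j-1$ edges. Then:
\begin{itemize}
\item[(a)] $\Ga_j$ has no cycle of length at most $2k_j$, since the last edge of such a cycle would not have been chosen;
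\item[(b)] any distinct $y,y'\in A_j$ with $|yy'|\le\la\de_j$ are joined in $\Ga_j$ by a path of at most $2k_j-1$ edges, each of length in $(\de_j,|yy'|]$.
\end{itemize}
Let $B(j)$ be the set of oriented edges of $\Ga_j$, and let $M=M(\cup_jB(j))$. This is a spectral geometry by Lemma~\ref{lem:sum}.

For $x\neq x'$, there is a unique $j\ge0$ with
\begin{equation}\label{eq:level}
\la\de_j/4<|xx'|\le\la\de_j/2.
\end{equation}
We call it the {\em level} of the pair.

\begin{pro}\label{pro:spanner}
The geometry $M$ has $\nu(M)\le\la/2$, and for every pair $x,x'$ of level $j$,
$$|xx'|_M\le(2k_j-1)(1+128/\la)|xx'|.$$
\end{pro}

\begin{proof}
For every $i$, choose $x_i,x_i'\in A_i$ within $\de_i$ of $x,x'$ respectively. Let $a$ be admissible. By (b),
$$|a(y)-a(y')|\le(2k_i-1)|yy'|\quad\text{if }y,y'\in A_i,\ |yy'|\le\la\de_i.$$
The points $x_{i-1},x_i$ lie in $A_i$ at distance at most $3\de_i$. Since $a$ is continuous and $k_{j+n}\le k_j+n$, we get
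$$|a(x)-a(x_j)|\le3\de_j\sum_{n\ge1}(2k_j-1+2n)2^{-n}=3(2k_j+3)\de_j\le15(2k_j-1)\de_j.$$
The same holds for $x'$. Furthermore, $|x_jx_j'|\le|xx'|+2\de_j\le\la\de_j$. Hence
$$|a(x)-a(x')|\le(2k_j-1)(|xx'|+32\de_j),$$
and $\de_j<4|xx'|/\la$ by \eqref{eq:level}. This proves the estimate for the Connes metric.

Now take $t$ with $Y_t\neq\emptyset$, a point $x\notin Y_t$, and a point $x'\in Y_t$ nearest to $x$. Let $j$ be the level of $x,x'$. As $|xx'|>2\de_j$, the points $x_j,x_j'$ are distinct. So by (b), $x_j$ is an end of an edge of length $>\de_j$. But $|xx_j|<|xx'|$, hence $x_j\notin Y_t$. It follows that $\de_j<t$ and $\dist(x,Y_t)=|xx'|\le\la t/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Take $k_j\equiv k$ and $\la\ge8$ so large that $(2k-1)(1+128/\la)\le K$. By Proposition~\ref{pro:spanner}, the distortion of $M$ is at most $K$ and $\nu(M)<\infty$. Thus $\dim M\ge\be$ by Proposition~\ref{pro:box}. Put $s=\dim_SX$.

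If $k=1$, then $\ga_k=2$. Since $\#B(j)\le N_{\de_j}(U_{\la\de_j})$, Lemma~\ref{lem:sum} and Theorem~\ref{thm:formula} give $\dim M\le s$, as required.

If $k\ge2$, then $\ga_k\le3/2$. Choose $\eta>\ga_k-1$ and $L\in\N$ with $\theta:=\eta+1/L<1$. We apply Lemma~\ref{lem:local} to $\Ga_j$, which is possible by (a). Vertices at graph distance at most $2L$ are at distance at most $2L\la\de_j$ in $X$, so
$$\sum_{v\in A_j}\mu(v)\le N_{\de_j}(U_{2L\la\de_j}).$$
By H\"older's inequality,
$$\#B(j)=2e(\Ga_j)\le2C\,N_{\de_j}(X)^{1-\theta}\,N_{\de_j}(U_{2L\la\de_j})^\theta.$$
Lemma~\ref{lem:sum} and Theorem~\ref{thm:formula} now give $\dim M\le(1-\theta)\be+\theta s$. The geometry $M$ does not depend on $\eta$ and $L$, so we may let $\theta\to\ga_k-1$.

The last inequality of the theorem holds because $s\le2\be$.
\end{proof}

The dimension $\be$ itself is reached at the cost of an arbitrarily slow growth of the distortion on small scales.

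\begin{cor}\label{cor:omega}
Let $\om:(0,\infty)\to[2,\infty)$ be nonincreasing, with $\om(r)\to\infty$ as $r\to0$. Every compact metric space $X$ carries a spectral geometry $M$ such that $\nu(M)<\infty$, $\dim M=\be$, and
$$|xx'|\le|xx'|_M\le\om(|xx'|)\,|xx'|\quad\text{for all }x\neq x'.$$
\end{cor}

\begin{proof}
Take $\la=128$ and $k_0=1$. Put $k_{j+1}=k_j+1$ if $2(2k_j+1)\le\om(64\de_{j+1})$, and $k_{j+1}=k_j$ otherwise. Then $k_j\to\infty$ and $2(2k_j-1)\le\om(64\de_j)$ for all $j$. Proposition~\ref{pro:spanner} and \eqref{eq:level} give the claims on the metric and on $\nu$. By the Moore bound, $\#B(j)\le4(\#A_j)^{1+1/k_j}$. So $\dim M=\be$ by Lemma~\ref{lem:sum} and Proposition~\ref{pro:box}.
\end{proof}

\subsection{Extremal spaces}

The next theorem shows that Theorem~\ref{thm:above} is optimal, even if the condition on $\nu(M)$ is omitted. One space works for all distortions simultaneously.

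\begin{thm}\label{thm:below}
Let $0<\be<s\le2\be<\infty$. There is a compact metric space $X$ with
$$\be(X)=\be,\qquad\dim_SX=s,\qquad\si(X)=s-\be$$
such that, for every $k\in\N$, each spectral geometry $M$ on $X$ of distortion at most $2k+1$ satisfies
$$\dim M\ge\be+(\ga_k-1)(s-\be).$$
\end{thm}

Graphs of large girth are the standard obstruction to sparse spanners \cite{PS}, \cite{ADDJS}. We place such graphs on widely separated scales. Put $h=s-\be>0$ and $q=\be-h\ge0$.

If $q>0$, let $Z=\{0,1\}^{\N}$ with the ultrametric $2^{-n/q}$, where $n$ is the length of the common initial segment of two sequences. If $q=0$, let $Z$ be a point. For $0<r\le1$, the closed $r$-balls partition $Z$, each has diameter at most $r$, distinct ones are more than $r$ apart, and their number lies between $r^{-q}$ and $2r^{-q}$.

Let $\kappa_1,\kappa_2,\dots$ be a sequence of positive integers in which each positive integer occurs infinitely often, and put $g_j=2\kappa_j+1$. Every graph has a bipartite subgraph with at least half of its edges. So, by the definition of $\ga_k$, there are graphs $G_j$ with arbitrarily large numbers $n_j$ of vertices, with no cycle of length at most $g_j$, and with
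$$e(G_j)\ge n_j^{\ga_{\kappa_j}-1/j}.$$
We put $t_j=n_j^{-1/h}$ and $r_j=g_jt_j$, and choose the $G_j$ inductively so that
\begin{equation}\label{eq:growth}
n_j\ge(g_jn_1\cdots n_{j-1})^j,\qquad r_j\le r_{j-1}/2,
\end{equation}
where $r_0=1$.

The vertex set $V_j$ of $G_j$ carries the metric $d_j=\min\{\dist_{G_j},g_j\}$. Let $W=\prod_jV_j$ with the metric $\sup_jt_jd_j$, and let $X=Z\times W$ with the maximum metric. This space is compact because $r_j\to0$. For the rest of this subsection, $x_j$ denotes the coordinate of $x\in X$ in $V_j$.

\begin{lem}\label{lem:dims}
We have $\be(X)=\be$, $\si(X)=h$ and $\dim_SX=s$.
\end{lem}

\begin{proof}
Let $r_{j+1}\le t<r_j$. Points of $W$ with the same first $j$ coordinates are at distance at most $t$. By \eqref{eq:growth},
$$N_t(W)\le n_1\cdots n_j\le n_j^{1+1/j},\qquad\log1/t\ge(1/h-1/j)\log n_j.$$
Hence $\ord N_t(W)\le h$. A $t$-separated subset of $X$ has at most $N_t(W)$ points over each $t$-ball of $Z$. For $\la\ge1$ and small $t$, this gives
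$$N_t(X)\le2t^{-q}N_t(W),\qquad N_t(D_{\la t}(x))\le2\la^qN_t(W).$$
Thus $\be(X)\le q+h$ and $\si(X)\le h$. By Corollary~\ref{cor:bounds}, $\dim_SX\le q+2h$.

Conversely, take $j$ with $\kappa_j=1$ and put $t=t_j/2$. Let the $Z$-coordinate run over one point in each $t$-ball, let the coordinate in $V_j$ be arbitrary, and freeze all other coordinates. We obtain a $t$-separated set that consists of at least $t^{-q}$ groups, each of $n_j=(2t)^{-h}$ points and of diameter at most $6t$. In particular, $N_t(U_{6t})\ge t^{-q}n_j^2$. There are infinitely many such $j$, so $\be(X)\ge q+h$, $\si(X)\ge h$, and, by Theorem~\ref{thm:formula}, $\dim_SX\ge q+2h$. Finally, $q+h=\be$ and $q+2h=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Let $M$ have support $B$ and distortion at most $g=2k+1$. Fix $j$ with $\kappa_j=k$ and a ball $P\sub Z$ of radius $r_j=gt_j$. Let $Q_P$ be the set of $(y,y')\in B$ such that $y,y'\in P\times W$ and $y_j\neq y_j'$. We claim that
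\begin{equation}\label{eq:count}
\#Q_P\ge e(G_j)/(2k).
\end{equation}

For each $(y,y')\in Q_P$ with $d_j(y_j,y_j')<g$, mark a shortest path from $y_j$ to $y_j'$ in $G_j$. It has at most $2k$ edges. If \eqref{eq:count} fails, some edge $uv$ lies on no marked path. Let $G'$ be $G_j$ with this edge removed, and put
$$f(w)=\min\{\dist_{G'}(u,w),g\},\qquad w\in V_j.$$
Then $f(u)=0$, and $f(v)=g$ because $G_j$ has no cycle of length at most $g$. Define $a(y)=t_jf(y_j)$ on $P\times W$, and $a=0$ elsewhere. We have
\begin{equation}\label{eq:const}
a(y)=a(y')\quad\text{whenever }|yy'|<t_j,
\end{equation}
so $a$ is Lipschitz.

The function $a$ is admissible. Indeed, let $(y,y')\in B$. If exactly one of the points lies in $P\times W$, or if $d_j(y_j,y_j')=g$, then $|a(y)-a(y')|\le gt_j\le|yy'|$. If $(y,y')\in Q_P$ and $d_j(y_j,y_j')<g$, then its marked path lies in $G'$, so
$$|a(y)-a(y')|\le t_jd_j(y_j,y_j')\le|yy'|.$$
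In all remaining cases $a(y)=a(y')$.

To treat distortion exactly $g$, we perturb $a$. The set $Y_{t_j}$ is finite, so there is $x'\in(P\times W)\sm Y_{t_j}$ with $x_j'=v$. Let $x$ be obtained from $x'$ by changing this coordinate to $u$; then $|xx'|=t_j$. Choose $\ep\in(0,t_j)$ such that $D_\ep(x')$ misses $Y_{t_j}$, and put $\varphi(y)=\max\{\ep-|x'y|,0\}$. This function is 1-Lipschitz and vanishes at both ends of every pair in $B_{t_j}$. On the other pairs of $B$, the function $a$ takes equal values by \eqref{eq:const}. Therefore $a+\varphi$ is admissible, and
$$|xx'|_M\ge(a+\varphi)(x')-(a+\varphi)(x)=gt_j+\ep>g|xx'|.$$
This contradiction proves \eqref{eq:count}.

The sets $Q_P$ for different balls $P$ are disjoint subsets of $B_{t_j}$. Hence
$$\#B_{t_j}\ge\frac1{2k}(gt_j)^{-q}\,t_j^{-h(\ga_k-1/j)}.$$
Letting $j\to\infty$ with $\kappa_j=k$, we obtain $\dim M\ge q+h\ga_k=\be+(\ga_k-1)(s-\be)$.
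\end{proof}

Theorems~\ref{thm:above} and \ref{thm:below}, together with Proposition~\ref{pro:box} and the inequalities $1<\ga_k\le1+1/k$, give the following two statements.

\begin{cor}\label{cor:constant}
Let $2k-1<K\le2k+1$, $k\in\N$. The least $c$ such that every compact metric space with $\be<\infty$ carries a spectral geometry of distortion at most $K$ and dimension at most $c\be$ is $c=\ga_k$. In particular, $c=2$, $3/2$, $4/3$, $6/5$ for $K$ in $(1,3]$, $(3,5]$, $(5,7]$, $(9,11]$ respectively. \qed
\end{cor}

For other $K$ we do not determine the numerical value of $c$. By the corollary, this is the same problem as finding the exponent in the girth conjecture.

\begin{cor}\label{cor:inf}
For every compact metric space $X$,
$$\be(X)=\inf\{\dim M:\nu(M)<\infty\text{ and }M\text{ has finite distortion}\}.$$
For the spaces of Theorem~\ref{thm:below}, the infimum is not attained. \qed
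\end{cor}

\begin{rem}\label{rem:range}
Every triple of finite numbers with $\be>0$, $0\le\si\le\be$ and $\max\{\be,2\si\}\le s\le\be+\si$ occurs as $(\be(X),\si(X),\dim_SX)$. The triple $(\be,s-\be,s)$ is realized by Theorem~\ref{thm:below} if $s>\be$, and by the doubling space $Z$ with $q=\be$ if $s=\be$. This settles the case $\si=0$. If $\si>0$, add a space realizing $(\si,\si,2\si)$ at positive distance. Each of the three invariants of such a union is the maximum of its values on the two parts; for $\dim_S$ this follows from Theorem~\ref{thm:formula}.
\end{rem}

\subsection{Spaces with intrinsic metric}

For intrinsic metrics, the infimum in Corollary~\ref{cor:inf} is attained with no distortion at all. The proof, which starts from a dense sequence of pairs as in \cite[Theorem~3.1]{CI}, also shows that the condition $\nu(M)<\infty$ cannot be removed from that corollary.

\begin{pro}\label{pro:intrinsic}
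Let the metric of $X$ be intrinsic. There are spectral geometries $M_0$, $M_1$ on $X$, both of distortion 1, such that $\dim M_0\le1$, $\nu(M_1)<\infty$ and $\dim M_1=\be$.
\end{pro}

\begin{proof}
Let $\{z_n\}$ be dense in $X^2\sm\De$. Join the two points of $z_n$ by a shortest path and divide it into equal arcs of length $\ell_n\le2^{-n}$. The support of $M_0$ consists of the pairs of ends of all these arcs, taken in both orders. For $p>1$, the sum of $|b|^p$ over the support is at most $2\diam X\sum_n\ell_n^{p-1}<\infty$. So $M_0$ is a spectral geometry with $\dim M_0\le1$. An admissible function satisfies $|a(x)-a(x')|\le|xx'|$ for every $(x,x')=z_n$, hence for all pairs by continuity.

To obtain $M_1$, add for each $j$ and each $y\in A_j$ the pairs $(y,y')$, $(y',y)$, where $y'$ is some point with $|yy'|=\de_j/2$. Then $A_j\sub Y_t$ for $t\le\de_j/2$, so $\nu(M_1)\le4$. Lemma~\ref{lem:sum} and Proposition~\ref{pro:box} give $\be\le\dim M_1\le\max\{1,\be\}$. Finally, $\be\ge1$ because $X$ contains an isometric copy of an interval.
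\end{proof}

\section{Weak convergence of bounded deformations}
\label{sect:weak}

A {\em bounded deformation} of $M(B,m)$ is a symmetric function $\rho:B\to(0,\infty)$ such that $\rho(b)/|b|$ stays between two positive constants. Replacing $|yy'|$ by $\rho(y,y')$ in the Dirac operator gives an operator $\cD_\rho$ and a Connes metric $d_\rho$.

For $p>0$, let $L^p(B)$ be the space of sections $\xi$ with $\|\xi\|_p^p=\sum_b\|\xi(b)\|^p<\infty$. We say that $\rho_i\to\rho_0$ {\em weakly in $L^p$} if $\|(\cD_{\rho_i}-\cD_{\rho_0})\xi\|_p\to0$ for every $\xi\in L^p(B)$. As in \cite[sect.~3.3 and 4.3]{Bu2}, all sections are allowed here, not only those in the domain of the Dirac operator.

Buyalo asked whether weak convergence for $p=2$ implies uniform or Gromov--Hausdorff convergence of the Connes metrics, and he proved Lipschitz convergence when $p>\dim M$ \cite[Proposition~4.8]{Bu2}. Restricting his test section to a sparse subset of $B$ removes the assumption on the dimension.

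\begin{pro}\label{pro:weak}
Let $M$ be any spectral geometry and $p>0$. If $\rho_i\to\rho_0$ weakly in $L^p$, then for every $\ep\in(0,1)$ and all large $i$,
$$(1-\ep)d_{\rho_i}\le d_{\rho_0}\le(1+\ep)d_{\rho_i}.$$
\end{pro}

\begin{proof}
It suffices to show that $\rho_0/\rho_i\to1$ uniformly on $B$. We have
$$\|(\cD_{\rho_i}-\cD_{\rho_0})\xi\|_p^p=\sum_{b\in B}\left|\frac1{\rho_i(b)}-\frac1{\rho_0(b)}\right|^p\|\xi(b)\|^p,$$
so $\rho_i\to\rho_0$ pointwise. Suppose that $|\rho_0(b_n)/\rho_{i_n}(b_n)-1|\ge\ep$ for some $b_n\in B$ and $i_n\to\infty$. By pointwise convergence, no point of $B$ occurs infinitely often among the $b_n$. Hence $|b_n|\to0$ and $\rho_0(b_n)\to0$.

Passing to a subsequence, we may assume that the $b_n$ are distinct and $\rho_0(b_n)\le2^{-n}$. Take a section $\xi$ with $\|\xi(b_n)\|=\rho_0(b_n)$ that vanishes at all other points. Then $\xi\in L^p(B)$, but $\|(\cD_{\rho_{i_n}}-\cD_{\rho_0})\xi\|_p\ge\ep$ for all $n$, a contradiction.
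\end{proof}

In particular, the Connes metrics converge uniformly whenever $M$ has finite distortion.

\end{document}
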